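\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\f}{\varphi_{\lambda}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{\textbf{An elementary proof of the oracle inequality for wavelet thresholding in a Poissonian interactions model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\noindent\textbf{Abstract:} Sansonnet proved an oracle inequality for a wavelet thresholding estimator of the reproduction function $h$ in a model where $n$ uniform parents on $[0;T]$ have unlabelled Poissonian children. We give a short proof of this inequality, for the same estimator and for all $n\geq2$ and $T>0$. The error on each coefficient is written as a Poisson integral plus two martingales, all controlled by the inequality $e^y\leq1+y+y^2$ once the number of points in a small window is bounded. No inequality for $U$-statistics or empirical processes is needed. The proof also shows that the two tuning constants of the threshold may take any positive values.

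\medskip
\noindent\textbf{Keywords:} Interactions model, martingales, oracle inequalities, Poisson process, thresholding rule, wavelets.

\medskip
\noindent\textbf{MSC2010:} Primary 60G55, 62G05; secondary 60E15.
\end{minipage}
\end{center}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of Sansonnet \cite{San}. That result concerns the influence of one type of event on another, for example of one DNA motif on the positions of a second one.

The model is the following. The parents $U_1,\ldots,U_n$ are independent and uniform on $[0;T]$. Independently of them, $\Pi^1,\ldots,\Pi^n$ are independent Poisson processes on $\R$ with intensity $h$. The children of the $i$th parent form the process $N^i$ obtained by translating $\Pi^i$ by $U_i$. One observes the parents and
\[
N=N^1+\cdots+N^n,
\]
but not the parentage, and one wants to recover the reproduction function $h$.

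Wavelet thresholding and its oracle analysis go back to Donoho and Johnstone \cite{DJ}. Reynaud-Bouret and Rivoirard \cite{RBR} introduced data-driven thresholds for a Poisson intensity, and Sansonnet \cite{San} adapted them to the model above. Later, Sansonnet and Tuleau-Malot \cite{STM} tested the nullity of $h$ in a related model, Hunt \emph{et al.}\ \cite{Hun} analyzed a weighted Lasso in a discrete version, and Hoffmann and Trabs \cite{HT} obtained pointwise minimax rates with Poissonian parents. These works deal with other procedures, and we know of no proof of the oracle inequality other than the original one. Our comparisons refer to the arXiv version of \cite{San}.

The original proof conditions on the parents and checks the assumptions of a general theorem of \cite{RBR}. The conditional mean of an empirical coefficient is then a $U$-statistic of order two, and its conditional variance is a $U$-statistic of order three. They are split into degenerate components, which are bounded one by one with Rosenthal's inequality, decoupling, and the inequalities of \cite{dPG}, \cite{GLZ} and \cite{HRB}. A separate empirical process argument deals with a supremum appearing in the threshold.

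We avoid these steps by means of two observations. First, if the families (a parent with its children) are revealed one at a time, the whole contribution of unrelated parent--child pairs is a sum of two martingales. Their increments and conditional variances are governed by the total number of children and by the largest number of points in a window. This last quantity also bounds the supremum in the threshold. Secondly, the last term of the threshold alone dominates the noise for large $n$. We therefore need neither a concentration result for the estimated variance nor sharp fourth moments.

The individual devices are classical. The martingale structure of $U$-statistics is used for instance in \cite{Hal} and \cite{HRB}, and our truncated exponential bound is a simple form of Freedman's argument \cite{Fre}. Controlling a local $U$-statistic through the number of points in small balls is familiar in stochastic geometry (see Section 3.3 of \cite{LRR}). Our Lemma \ref{lemTH} is the usual case analysis for hard thresholding, and deviation levels that depend on the resolution appear in \cite{DJKP}. Our contribution is to combine them into a short proof for this model. The only outside facts we use are the exponential formula for Poisson processes, Chernoff's bounds for a Poisson variable, and the Riesz bound of the wavelet basis.

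Section 2 recalls the estimator and states the theorem. Section 3 contains concluding remarks, and the complete proof is in Section 4 (Appendix).

\section{General results}

\subsection{Notations}

The function $h$ is nonnegative, bounded and supported in $[-A;A]$. We use the biorthogonal wavelet bases of \cite{CDF}, as in \cite{San}. The analysis wavelets are $\phi=\1_{[0;1]}$ and a piecewise constant function $\psi$ supported in $[-M;M]$, where we may take $M\geq1$. For $\lambda=(j,k)$ in $\Lambda=\{(j,k):j\geq-1,\ k\in\Z\}$, let
\[
\f(x)=\phi(x-k)\quad\text{if } j=-1,\qquad \f(x)=2^{j/2}\psi(2^jx-k)\quad\text{if } j\geq0.
\]
With $(\tilde\varphi_\lambda)_{\lambda\in\Lambda}$ the reconstruction family, we have $h=\sum_\lambda\beta_\lambda\tilde\varphi_\lambda$, where $\beta_\lambda=\int_\R\f h$. This family is a Riesz basis: there is a constant $K_0$, equal to $1$ for the Haar basis, such that
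\begin{equation}\label{riesz}
\Big\|\sum_\lambda c_\lambda\tilde\varphi_\lambda\Big\|_2^2\leq K_0\sum_\lambda c_\lambda^2\qquad\text{for all } (c_\lambda)\in\ell_2(\Lambda).
\end{equation}
We write $N_\R$ for the total number of children and $\pi(f)=T^{-1}\int_0^Tf(u)\,du$.

\subsection{Description of the method}

The estimator is that of \cite{San}. Let $n\geq2$ and let $j_0$ be the integer such that $2^{j_0}\leq n<2^{j_0+1}$. Let $\Gamma$ be the set of $\lambda=(j,k)$ with $j\leq j_0$ for which the support of $\f$ meets that of $h$ (or, in practice, $[-A;A]$). For $\lambda\in\Gamma$, put
\[
\bar\varphi_\lambda(t)=\pi\big(\f(t-\cdot)\big),\qquad S_\lambda(t)=\sum_{i=1}^n\f(t-U_i)-(n-1)\bar\varphi_\lambda(t),
\]
\[
\hat\beta_\lambda=\frac1n\int_\R S_\lambda\,dN,\qquad B_\lambda=\|S_\lambda\|_\infty,\qquad \hat V_\lambda=\int_\R S_\lambda^2\,dN.
\]
Given $\gamma>0$ and $d>0$, the threshold is
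\begin{equation}\label{threshold}
\eta_\lambda=\frac1n\left(\sqrt{2\gamma j_0\widetilde V_\lambda}+\frac{\gamma j_0}{3}B_\lambda+\Delta N_\R\right),
\end{equation}
where
\[
\widetilde V_\lambda=\hat V_\lambda+\sqrt{2\gamma j_0\hat V_\lambda B_\lambda^2}+3\gamma j_0B_\lambda^2,
\qquad
\Delta=d\left\{\frac{j_0^22^{j_0/2}}{n}+\frac{j_0}{\sqrt T}+\frac{\sqrt{j_0n}}{T}\right\}.
\]
Finally,
\[
\tilde\beta_\lambda=\hat\beta_\lambda\1_{|\hat\beta_\lambda|\geq\eta_\lambda},\qquad \tilde h=\sum_{\lambda\in\Gamma}\tilde\beta_\lambda\tilde\varphi_\lambda.
\]

In \cite{San}, $d$ is an explicit function $d_*$ of $\gamma$, $\|\psi\|_1$, $\|\psi\|_2$ and $\|\psi\|_\infty$. It is a sum of positive terms, one of which is $4\sqrt\gamma\max(\|\psi\|_1,\sqrt2/2)$. All we need from its expression is that $d_*\geq1$ when $\gamma>2\log2$.

\subsection{Main result and discussions}

\begin{thm}[Theorem 1 of \cite{San}]\label{thm1}
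Let $n\geq2$, $T>0$, $\gamma>2\log2$ and $d=d_*$. Then
\[
\E\big(\|\tilde h-h\|_2^2\big)\leq C_1\inf_{m\subset\Gamma}\left\{\sum_{\lambda\notin m}\beta_\lambda^2+\left[\frac{(\log n)^4}{n}+(\log n)^2\frac{n}{T^2}\right]|m|\right\}+C_2\left[\frac1n+\frac n{T^2}\right].
\]
Both constants depend on $\|h\|_1$, $\|h\|_\infty$, $\|\psi\|_1$, $\|\psi\|_2$ and $\|\psi\|_\infty$. In addition, $C_1$ depends on $\gamma$, and $C_2$ depends on $A$ and $M$.
\end{thm}

As in the original proof, both constants also carry the factor $K_0$ of the fixed basis.

We obtain Theorem \ref{thm1} from a statement valid for all $\gamma>0$ and $d>0$ (Theorem \ref{thm2} below). The reason why the value of $d$ plays no role is the following. At resolution $j$ there are about $2^j$ coefficients, so it is enough to control the noise with probability $1-e^{-x_j/2}$, where $x_j=2j+\sqrt{j_0}$. At this confidence level, the noise is an arbitrarily small multiple of $\Delta$ when $n$ is large, uniformly in $j$ and $T$.

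\section{Conclusion}

The oracle inequality of \cite{San} follows from one counting lemma and one bound on a Laplace transform. The proof does not use that $\psi$ is piecewise constant, only that it is bounded and compactly supported.

This simplicity has a cost: our constant $C_2$ absorbs all sample sizes below a very large $n_0$. Theorem \ref{thm1} does not quantify $C_2$, so the statement is unaffected, but our argument gives no guidance on calibration. For that purpose the explicit deviation bounds of \cite{San} are more informative. We also do not treat the auxiliary result of \cite{San} in which $j_0$ is arbitrary.

\section{Appendix: Proof of Theorem \ref{thm1}}

We set $a=\|h\|_1$ and assume $a>0$, since otherwise $\tilde h=h=0$. We also set
\[
\rho=\max(1,\|\psi\|_1,\|\psi\|_2,\|\psi\|_\infty),\qquad \xi_\lambda=\hat\beta_\lambda-\beta_\lambda.
\]
The letter $C$ stands for constants that depend only on $a$, $\|h\|_\infty$, $\rho$, $A$, $M$ and $\min(d,1)$.

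From now on we count the father wavelets as being of level $0$, so that levels range over $0\leq j\leq j_0$. The set $\Gamma$ has at most $C2^j$ indices of level $j$. For such an index, $\f$ vanishes outside an interval of length $\ell_j=2M2^{-j}$, and
\[
\|\f\|_1\leq\rho2^{-j/2},\qquad\|\f\|_2\leq\rho,\qquad\|\f\|_\infty\leq\rho2^{j/2}.
\]

\subsection{A more general result}

Let
\[
\mathcal E=\sum_{\lambda\in\Gamma}(\tilde\beta_\lambda-\beta_\lambda)^2,\qquad
\delta=\frac{j_0^2}{\sqrt n}+\frac{j_0}{\sqrt T}+\frac{\sqrt{j_0n}}{T}.
\]
The definition of $j_0$ and the inequality $2j_0^2/T\leq j_0^3/n+j_0n/T^2$ give respectively
\begin{equation}\label{delta}
\frac23\,d\delta\leq\Delta\leq d\delta\qquad\text{and}\qquad\delta^2\leq5\left(\frac{j_0^4}{n}+\frac{j_0n}{T^2}\right).
\end{equation}

\begin{thm}\label{thm2}
For all $n\geq2$, $T>0$, $\gamma>0$ and $d>0$,
\[
\E(\mathcal E)\leq\frac94\sum_{\lambda\in\Gamma}\min(\beta_\lambda^2,L\delta^2)+C\left[\frac1n+\frac n{T^2}\right],
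\]
where $L=12\gamma\rho^2(\|h\|_\infty+a)+(25\gamma^2+12d^2)a^2$.
\end{thm}

Theorem \ref{thm1} follows at once. By \eqref{riesz}, $\|\tilde h-h\|_2^2\leq K_0(\mathcal E+\sum_{\lambda\notin\Gamma}\beta_\lambda^2)$. Given $m\subset\Gamma$, bound the minimum by $L\delta^2$ for $\lambda\in m$ and by $\beta_\lambda^2$ otherwise, then use \eqref{delta} and $1\leq j_0\leq\log n/\log2$. Since $\min(d_*,1)=1$, the resulting constant $C_2$ does not depend on $\gamma$.

\subsection{Technical lemmas}

The first lemma is deterministic.

\begin{lem}\label{lemTH}
For all $\lambda\in\Gamma$,
\[
(\tilde\beta_\lambda-\beta_\lambda)^2\leq\frac94\min(\beta_\lambda^2,\eta_\lambda^2)+9\,\xi_\lambda^2\1_{|\xi_\lambda|>\eta_\lambda/2}.
\]
\end{lem}

\begin{proof}
We drop the index $\lambda$. The error $|\tilde\beta-\beta|$ is $|\xi|$ if the coefficient is kept, and is $|\beta|\leq|\xi|+\eta$ if it is discarded. When $|\xi|>\eta/2$, it is at most $3|\xi|$ in both cases. Suppose now that $|\xi|\leq\eta/2$. A kept coefficient satisfies $|\beta|\geq\eta/2\geq|\xi|$, and a discarded one satisfies $|\beta|\leq3\eta/2$. In both cases the error is at most $\frac32\min(|\beta|,\eta)$.
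\end{proof}

The $i$th \emph{family} is the point measure $\mu_i$ made of the parent $U_i$ and the points of $N^i$. The families, each with its parent distinguished, are i.i.d. Their sizes are $Z_i=1+\Pi^i(\R)$. Let $\mu=\sum_i\mu_i$, and let
\[
W(\ell)=\max_{t\in\R}\mu([t;t+\ell])
\]
be the largest number of individuals in a window of length $\ell$.

\begin{lem}\label{lemW}
For $s>0$, let $c_s=\E(Z_1e^{sZ_1})$, which is finite, at least $1$, and depends only on $s$ and $a$. Then, for all $\ell>0$,
\[
\E\big(e^{sW(\ell)}\big)\leq nc_s\exp(c_sn\ell/T).
\]
\end{lem}

\begin{proof}
Let $J$ be a fixed interval of length $\ell$. Given $\Pi^1$, each member of the first family falls in $J$ with probability at most $\ell/T$. Hence
\[
\E\big(e^{s\mu_1(J)}\big)\leq1+\E\big(e^{sZ_1}\1_{\mu_1(J)>0}\big)\leq1+c_s\ell/T.
\]
The maximum defining $W(\ell)$ is attained at a point $t$ of $\mu$, so
\[
e^{sW(\ell)}\leq\sum_{i=1}^ne^{sZ_i}\int_\R\prod_{i'\neq i}e^{s\mu_{i'}([t;t+\ell])}\,\mu_i(dt).
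\]
Conditioning on $\mu_i$ shows that the $i$th term has expectation at most $c_s(1+c_s\ell/T)^{n-1}$.
\end{proof}

The last lemma is the core of the proof.

\begin{lem}\label{lemEXP}
Let $\lambda\in\Gamma$ be of level $j$ and let $q\geq1$. Put
\[
G=\{N_\R\leq2an,\ W(\ell_j)\leq q\},\qquad b=\rho2^{j/2}q,\qquad v=\rho^2\left(n\|h\|_\infty+\frac{2aqn^2}{T}\right).
\]
Then $\E\big(e^{\theta n\xi_\lambda/3}\1_G\big)\leq e^{\theta^2v}$ whenever $|\theta|\leq1/b$.
\end{lem}

\begin{proof}
We drop the index $\lambda$. For each $i'$,
\begin{equation}\label{S}
S(t)=\varphi(t-U_{i'})+\sum_{i\neq i'}\big[\varphi(t-U_i)-\bar\varphi(t)\big].
\end{equation}
Integrating against $N^{i'}$ and summing over $i'$ gives $n\xi=D+Q^++Q^-$, where
\[
D=\sum_{i=1}^n\int_\R\varphi\,d\Pi^i-n\beta,\qquad
Q^+=\sum_{i'<i}\int_\R\big[\varphi(t-U_i)-\bar\varphi(t)\big]\,dN^{i'}_t,
\]
and $Q^-$ is the same sum over $i'>i$. By convexity, it is enough to prove that $\E(e^{\theta X}\1_G)\leq e^{\theta^2v}$ for $X=D$, $Q^+$ and $Q^-$. We use twice that $e^y\leq1+y+y^2$ for $|y|\leq1$.

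The process $\sum_i\Pi^i$ is Poisson with intensity $nh$, and $|\theta\varphi|\leq1$. The exponential formula (Campbell's theorem, see \cite{Kin}) gives
\[
\log\E\big(e^{\theta D}\big)=n\int_\R\big(e^{\theta\varphi}-1-\theta\varphi\big)h\leq\theta^2n\rho^2\|h\|_\infty\leq\theta^2v.
\]

We turn to $Q^+$. Let $\mathcal F_i$ be generated by $(U_{i'},\Pi^{i'})_{i'\leq i}$. Let $G_i\in\mathcal F_{i-1}$ be the event that the first $i-1$ families have at most $2an$ children in all, and at most $q$ members in every interval of length $\ell_j$. Define
\[
F_i(u)=\1_{G_i}\sum_{i'<i}\int_\R\varphi(t-u)\,dN^{i'}_t,\qquad X_i=F_i(U_i)-\pi(F_i).
\]
Since $G\subset G_i$ for all $i$, we have $Q^+=\sum_iX_i$ on $G$. By the definition of $G_i$,
\[
\|F_i\|_\infty\leq q\|\varphi\|_\infty\leq b,\qquad\|F_i\|_1\leq2an\rho2^{-j/2},\qquad
\pi(F_i^2)\leq\frac{\|F_i\|_\infty\|F_i\|_1}{T}\leq\frac vn.
\]
The function $F_i$ is $\mathcal F_{i-1}$-measurable and $U_i$ is independent of $\mathcal F_{i-1}$. Therefore
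\[
\E\big(e^{\theta X_i}\mid\mathcal F_{i-1}\big)\leq e^{-\theta\pi(F_i)}\big(1+\theta\pi(F_i)+\theta^2\pi(F_i^2)\big)\leq e^{\theta^2v/n}.
\]
Conditioning successively, we get $\E(e^{\theta Q^+}\1_G)\leq\E(e^{\theta\sum_iX_i})\leq e^{\theta^2v}$. Reversing the order of the families preserves their joint law and the event $G$, and exchanges $Q^+$ and $Q^-$. So the same bound holds for $Q^-$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\subsubsection{Choice of parameters}

Let $c=a\min(d,1)/18$ and
\[
\tau=cn\delta=c\left(j_0^2\sqrt n+\frac{j_0n}{\sqrt T}+\frac{\sqrt{j_0}\,n^{3/2}}{T}\right).
\]
For $\varepsilon\in\,]0;1]$ to be chosen, let $s=12/\varepsilon$ and $\kappa=2Mc_s\geq1$. For $0\leq j\leq j_0$, put
\[
q_j=\varepsilon j_0+\kappa2^{-j}\frac nT,\qquad x_j=2j+\sqrt{j_0}.
\]
Let $b_j$ and $v_j$ be the quantities of Lemma \ref{lemEXP} for $q=q_j$, so that
\[
b_j\leq\rho\left(\varepsilon j_0\sqrt n+\frac{\kappa n}{T}\right),\qquad
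v_j=\rho^2\left(n\|h\|_\infty+\frac{2a\varepsilon j_0n^2}{T}+\frac{2a\kappa2^{-j}n^3}{T^2}\right).
\]
We have $x_j\leq3j_0$ and $2^{-j}x_j\leq2\sqrt{j_0}$. Comparing term by term with $\tau$, and with $\tau^2\geq c^2(j_0^4n+j_0^2n^2/T+j_0n^3/T^2)$, we obtain
\[
\frac{3j_0b_j}{\tau}\leq\frac{3\rho}{c}\left(\varepsilon+\kappa\sqrt{\frac{j_0}{n}}\right),\qquad
\frac{x_jv_j}{\tau^2}\leq\frac{\rho^2}{c^2}\left(\frac{3\|h\|_\infty}{j_0^3}+6a\varepsilon+\frac{4a\kappa}{\sqrt{j_0}}\right).
\]
The right-hand sides involve neither $j$ nor $T$. We fix $\varepsilon$ so that the term proportional to $\varepsilon$ in each of them is at most $1/4$. This fixes $\kappa$, and the other terms tend to $0$ as $n\to\infty$. Hence there is $n_0\leq C$ such that, for all $n\geq n_0$, $T>0$ and $0\leq j\leq j_0$,
\begin{equation}\label{param}
3j_0b_j\leq\tau,\qquad x_jv_j\leq\tau^2/2,\qquad q_j\geq1,\qquad x_j\geq2.
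\end{equation}

\subsubsection{Reduction to a good event}

Let
\[
\Omega=\{an/2\leq N_\R\leq2an\}\cap\bigcap_{j=0}^{j_0}\{W(\ell_j)\leq q_j\}.
\]
Since $N_\R$ is Poisson with mean $an$, Chernoff's bounds show that the first condition fails with probability at most $2e^{-an/8}$. Next, $sq_j\geq12j_0+c_sn\ell_j/T$, so Lemma \ref{lemW} and Markov's inequality give
\[
\P\big(W(\ell_j)>q_j\big)\leq nc_se^{-12j_0}\leq nc_s(2/n)^{12}.
\]
As $j_0+1\leq n$, it follows that $\P(\Omega^c)\leq Cn^{-10}$.

Outside $\Omega$ a crude bound is enough. Since $|S_\lambda|\leq2n\|\f\|_\infty$ and $\|\f\|_\infty\leq\rho\sqrt n$,
\[
|\tilde\beta_\lambda-\beta_\lambda|\leq|\hat\beta_\lambda|+|\beta_\lambda|\leq\rho\sqrt n\,(2N_\R+a).
\]
With $|\Gamma|\leq Cn$ and $\E(N_\R^4)\leq Cn^4$, this gives $\E(\mathcal E^2)\leq Cn^8$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bad}
\E(\mathcal E\1_{\Omega^c})\leq Cn^4n^{-5}=C/n.
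\end{equation}
The same bound gives $\E(\mathcal E)\leq Cn_0^5/n$ for $n<n_0$, which proves the theorem in that case. From now on, $n\geq n_0$.

\subsubsection{Control of the noise}

Let $\lambda\in\Gamma$ be of level $j$ and put $Y=n\xi_\lambda/(3\tau)=\xi_\lambda/(3c\delta)$. By \eqref{param}, Lemma \ref{lemEXP} applies with $q=q_j$ and $\theta=\pm x_j/\tau$. Since $\Omega\subset G$, it yields
\[
\E\big(e^{x_j|Y|}\1_\Omega\big)\leq2e^{x_j^2v_j/\tau^2}\leq2e^{x_j/2}.
\]
On $\Omega$, \eqref{threshold} and \eqref{delta} give $\eta_\lambda\geq a\Delta/2\geq6c\delta$, so that $|\xi_\lambda|>\eta_\lambda/2$ implies $|Y|>1$. Moreover, $y^2\leq e^{2(y-1)}\leq e^{x_j(y-1)}$ for $y\geq1$. Hence
\[
\E\big(\xi_\lambda^2\1_{|\xi_\lambda|>\eta_\lambda/2}\1_\Omega\big)\leq18c^2\delta^2e^{-x_j/2}=18c^2\delta^2e^{-j}e^{-\sqrt{j_0}/2}.
\]
We sum over $\Gamma$. The series $\sum_j2^je^{-j}$ converges and $j_0^4e^{-\sqrt{j_0}/2}$ is bounded, so by \eqref{delta},
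\begin{equation}\label{noise}
\sum_{\lambda\in\Gamma}\E\big(\xi_\lambda^2\1_{|\xi_\lambda|>\eta_\lambda/2}\1_\Omega\big)\leq C\delta^2e^{-\sqrt{j_0}/2}\leq C\left[\frac1n+\frac n{T^2}\right].
\end{equation}

\subsubsection{Control of the thresholds}

Let again $\lambda\in\Gamma$ be of level $j$. Since $\widetilde V_\lambda\leq2\hat V_\lambda+4\gamma j_0B_\lambda^2$, squaring \eqref{threshold} gives
\[
n^2\eta_\lambda^2\leq12\gamma j_0\hat V_\lambda+25\gamma^2(j_0B_\lambda)^2+3(\Delta N_\R)^2.
\]
On $\Omega$, we have $\Delta N_\R\leq2adn\delta$. Also, on $\Omega$, at most $q_j$ parents contribute to $S_\lambda(t)$ for each $t$, and $|\bar\varphi_\lambda|\leq\|\f\|_1/T$. Thus
\[
B_\lambda\leq\rho2^{j/2}\left(q_j+2^{-j}\frac nT\right)\leq2b_j,
\]
and \eqref{param} gives $j_0B_\lambda\leq\tau\leq an\delta$.

It remains to bound $\E(\hat V_\lambda)$. By \eqref{S}, given $U_i$, the variable $S_\lambda(t)$ has mean $\f(t-U_i)$ and variance at most $n\rho^2/T$. Therefore
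\[
\E(\hat V_\lambda)=\sum_{i=1}^n\E\int_\R S_\lambda^2(t)h(t-U_i)\,dt\leq\rho^2\left(n\|h\|_\infty+\frac{an^2}{T}\right).
\]
Both $j_0/n$ and $j_0/T$ are at most $\delta^2$, so these three bounds give
\begin{equation}\label{eta}
\E(\eta_\lambda^2\1_\Omega)\leq L\delta^2.
\end{equation}

\subsubsection{Completion of the proof of Theorem \ref{thm2}}

Applying Lemma \ref{lemTH} on $\Omega$, we get
\[
\E(\mathcal E)\leq\frac94\sum_{\lambda\in\Gamma}\min\big(\beta_\lambda^2,\E(\eta_\lambda^2\1_\Omega)\big)+9\sum_{\lambda\in\Gamma}\E\big(\xi_\lambda^2\1_{|\xi_\lambda|>\eta_\lambda/2}\1_\Omega\big)+\E(\mathcal E\1_{\Omega^c}).
\]
The three terms are bounded by \eqref{eta}, \eqref{noise} and \eqref{bad} respectively. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}. \qed

\end{document}
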